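\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp estimates for Green's function]{Sharp estimates for Green's function of elliptic equations with lower order terms of Stummel--Kato type}
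\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A08, 35B45, 35J08, 35J15, 35J25}

\begin{abstract}
Let $Lu=-\divv(A\nabla u+bu)-c\cdot\nabla u-du$ in an open set $\Omega\subset\R^n$, $n\ge3$, where $A$ is bounded, measurable and uniformly elliptic, and either $\divv b+d\le0$ or $-\divv c+d\le0$. When $|b|^2$, $|c|^2$ and $|d|$ have bounded Newtonian potentials, of any size, we determine Green's function up to constants away from the boundary. It is the Newtonian kernel times an exponential factor, obtained from two linear equations without lower order terms. In $\R^n$ this gives a necessary and sufficient condition for the classical pointwise bounds. If only the potential of $|b+c|^2$ is bounded, say by $\vt$, we prove a global upper bound of the same type and solve the Dirichlet problem, with constants depending only on $n$, the ellipticity and $\vt$. In particular, $G(x,y)\lesssim|x-y|^{2-n}$ for $b+c$ in the Nash class, without smallness. This unifies theorems of Mourgoglou and Sakellaris. The best constant in our upper bound grows exponentially in $\vt$ if $n=3$, and doubly exponentially if $n\ge4$.
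\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{L}
Lu=-\divv(A\nabla u+bu)-c\cdot\nabla u-du
\end{equation}
on an arbitrary open set $\Omega\subset\R^n$, $n\ge3$. The coefficients are real and measurable. The matrix $A$ is defined on all of $\R^n$ and need not be symmetric, while $b,c,d$ are taken to be zero off $\Omega$. Throughout, we assume that for some $0<\lambda\le\Lambda$ and $M_0<\infty$,
\begin{gather}
\lambda|\xi|^2\le A(x)\xi\cdot\xi,\qquad |A(x)\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\R^n\text{ and a.e. }x,\label{ell}\\
\int(|b|^2+|c|^2+|d|)\,u^2\le M_0\int|\nabla u|^2\qquad\text{for all }u\in C_c^\infty(\Omega).\label{fb}
\end{gather}
The number $M_0$ only gives a meaning to the weak formulation, and no estimate depends on it. We also assume one of the negativity conditions
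\begin{align}
\divv b+d&\le0,\label{bd}\\
-\divv c+d&\le0,\label{cd}
\end{align}
in the sense of distributions in $\Omega$. The transpose $L^t$ has coefficients $(A^t,-c,-b,d)$, so transposition exchanges \eqref{bd} and \eqref{cd}. We measure the coefficients by the scale invariant Stummel--Kato norm
\[
\vt(V)=\sup_{x\in\R^n}\int_{\R^n}\frac{|V(y)|}{|x-y|^{n-2}}\,dy .
\]

Mourgoglou \cite[Theorem 6.1]{M} constructed Green's function when $|b+c|^2$ lies in the class $\mathcal K'$. This means that it is integrable, that its norm $\vt$ is finite, and that small balls contribute uniformly little to that norm. He obtained the bound $G(x,y)\lesssim|x-y|^{2-n}$ under a further Carleson--Dini condition. An example of Kim and Sakellaris \cite{KSa} shows that this bound can fail without some further condition. Our objective is to find the true size of $G$, assuming nothing beyond finiteness of the norms.

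\medskip

We first describe the results, which are stated precisely where they are proved. Let $\phi_b$ and $\phi_c$ be the solutions in $\R^n$ of
\begin{equation}\label{phibc}
\divv(A\nabla\phi_b+b)=0,\qquad \divv(A^t\nabla\phi_c-c)=0,
\end{equation}
given by Lemma \ref{lem:phi}. If $\vt(|b|^2+|c|^2+|d|)<\infty$, then Theorem \ref{thm:full} shows that, away from the boundary,
\begin{equation}\label{main}
G(x,y)\approx\frac1{|x-y|^{n-2}}\exp\Big(\phi_b(x)+\phi_c(y)-\fint_{B(y,|x-y|)}(\phi_b+\phi_c)\Big).
\end{equation}
The constants depend only on $n,\lambda,\Lambda$ and that norm. Thus in $\R^n$ Green's function is comparable to $|x-y|^{2-n}$ \emph{if and only if} $\phi_b$ and $\phi_c$ are bounded. The upper bound alone has a similar characterization (Corollary \ref{cor:iff}).

For an upper bound only $h=b+c$ matters. Suppose that \eqref{bd} holds and $\vt:=\vt(|h|^2)<\infty$, and let $\phi$ solve $\divv(A^t\nabla\phi-h)=0$. Theorem \ref{thm:green} gives, a.e. in $\Omega\times\Omega$,
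\begin{equation}\label{upper}
G(x,y)\le\frac{\Gamma}{|x-y|^{n-2}}\exp\Big(\phi(y)-\fint_{B(y,|x-y|)}\phi\Big),
\qquad
\Gamma=\begin{cases}e^{C(1+\vt)},&n=3,\\ \exp\big(e^{C(1+\vt)}\big),&n\ge4.\end{cases}
\end{equation}
If equality holds in \eqref{bd}, the reverse inequality holds in the interior, with constant $e^{-C(1+\vt)}$. All three rates of growth are optimal up to the value of $C$ (Examples \ref{ex:sphere} and \ref{ex:horn}). Example \ref{ex:sphere} also shows that the Lorentz space $L^{n,2}$, which our hypothesis covers, cannot be replaced by $L^{n,q}$ for any $q>2$.

In particular (Corollary \ref{cor:nash}), $G(x,y)\lesssim|x-y|^{2-n}$ whenever the Nash norm
\begin{equation}\label{nash}
\N(h)=\sup_{x\in\R^n}\int_0^\infty\Big(r^{2-n}\int_{B(x,r)}|h|^2\Big)^{1/2}\frac{dr}r
\end{equation}
is finite, however large it is. Along the way we solve the Dirichlet problem (Theorem \ref{thm:dir}) and prove local boundedness and Harnack inequalities (Theorem \ref{thm:local}), again assuming only $\vt<\infty$.

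\medskip

Let us recall what was known. Without lower order terms, the comparison with the Newtonian kernel goes back to \cite{LSW,GW}; see \cite{HK} for unbounded domains. Kurata \cite{Ku} proved Harnack's inequality for drifts with $|h|^2$ in the Stummel--Kato class, with constants depending on the Kato modulus. Ifra and Riahi \cite{IR} treated Kato drifts for regular $A$ in $C^{1,1}$ domains. For measurable $A$ and large coefficients, the results closest to ours are \cite{M} and the theorem of Sakellaris \cite{S1}, who proved $G\lesssim|x-y|^{2-n}$ for $b+c\in L^{n,1}$; see also \cite{S2}. Neither of these two hypotheses implies the other, and the Nash class contains both (Remark \ref{rem:classes}). Kinzebulatov and Sem\"enov \cite{KiS} proved Gaussian heat kernel bounds when a local version of the Nash norm is sufficiently small. Large drifts can also be handled under conditions on their divergence, as in Hara \cite{Ha} and recently Mayboroda and Pacati \cite{MP}. A correction factor of exponential type appears in work of Maz'ya and McOwen \cite{MM}, for nondivergence operators with square-Dini coefficients and a drift singular at one point.

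\medskip

As for the method, \cite{M} deals with large coefficients by splitting the domain into finitely many pieces on which they are small. In the Stummel--Kato case the number of pieces is estimated through the $L^1$ norm and the Kato modulus. We assume neither, so we argue differently. Moser's logarithmic substitution \cite{Mo} turns the drift into the source term $|h|^2$, whose potential is bounded, and this yields Harnack's inequality for $P=-\divv A\nabla-h\cdot\nabla$. We then express Green's function of $P$ through a positive solution $w$ of the adjoint equation. This idea comes from the nondivergence theory of Bauman \cite{Ba} and Fabes and Stroock \cite{FS}; for another use of $w$ in the present setting see \cite{Lee}.

The main point is that $\log w-\phi$ is bounded, although $\log w$ solves an equation with a large quadratic gradient term. We derive this from the identity \eqref{key}, in which the unknown quadratic term has a favourable sign. The better constant for $n=3$ comes from selecting a good sphere, as in Bella and Sch\"affner \cite{BS}. For $n\ge4$ no such gain is possible, because a very thin channel can carry mass across exponentially many scales.

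We do not study boundary regularity, gradient bounds for $G$, or local estimates with interior data, all of which are treated in \cite{M}. We have not optimized the constants in \eqref{main}.

\section{Preliminaries}

Unless stated otherwise, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $n,\lambda,\Lambda$. We put $h=b+c$ and $\vt=\vt(|h|^2)$, and we always assume $\vt<\infty$. We write
\[
H=e^{C(1+\vt)},\qquad \Gamma=H\ \text{ if }n=3,\qquad \Gamma=e^{H}\ \text{ if }n\ge4,
\]
where $C$, and hence $H$ and $\Gamma$, may change from line to line. For a ball $B$, $tB$ is its concentric dilate and $f_B=\fint_Bf$. For a weight $w$ we put $w(E)=\int_Ew$. Suprema and infima of functions are essential ones, and $L_c^\infty$ consists of the bounded functions with bounded support.

\subsection{Sobolev space}
For $D$ open, $Y(D)=Y_0^{1,2}(D)$ is the completion of $C_c^\infty(D)$ in the norm $\|\nabla u\|_2$. Its elements lie in $L^{2^*}$, $2^*=2n/(n-2)$, and are extended by zero. We put $Y=Y(\R^n)$ and
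\[
L_0u=-\divv(A\nabla u),\qquad Pu=L_0u-h\cdot\nabla u,\qquad P^tu=-\divv(A^t\nabla u-hu).
\]
Under \eqref{bd} the distribution $\mu=-\divv b-d$ is non-negative, and $L=P+\mu$. Here $\mu$ acts through the form $\mu(u\vp)=\int b\cdot\nabla(u\vp)-du\vp$, which is bounded on $Y(\Omega)$ by \eqref{fb}. Approximating $u^\pm$ and $\vp^\pm$, we see that $\mu(u\vp)\ge0$ whenever $u\vp\ge0$.

We use the following classical facts for $L_0$ and $L_0^t$; see \cite[Chapter 8]{GT} and \cite{GW,HK}. There is $\alpha=\alpha(n,\lambda,\Lambda)>0$ such that:
\begin{enumerate}
\item[(F1)] Non-negative supersolutions in $2B$ satisfy $\fint_Bu\lesssim\inf_Bu$. Subsolutions in $2B$ satisfy $\sup_Bu^+\lesssim\fint_{2B}u^+$.
\item[(F2)] Solutions in $B$ satisfy $\int_{\theta B}|\nabla u|^2\lesssim\theta^{n-2+2\alpha}\int_B|\nabla u|^2$ for $0<\theta<1$.
\item[(F3)] The inverse of $L_0:Y\to Y^*$ has a kernel $G_0(x,y)\approx|x-y|^{2-n}$, and $|G_0(x,y)-G_0(x,0)|\lesssim|y|^\alpha|x|^{2-n-\alpha}$ if $2|y|<|x|$.
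\end{enumerate}
By duality, if $u\in Y$ and $L_0u=Q\in L^1$ when tested against $Y\cap L^\infty$, then $u=G_0Q$. We also use the qualitative theory for bounded lower order coefficients \cite[Chapter 8]{GT}. In that case solutions are continuous, subsolutions are locally bounded above, and a non-negative solution in a connected set is positive or identically zero.

\subsection{Stummel--Kato class}
For a vector field $g$ let $m_g(x,r)=\big(r^{2-n}\int_{B(x,r)}|g|^2\big)^{1/2}$. Then
\begin{equation}\label{m}
m_g(x,r)^2\le\vt(|g|^2),\qquad \int_0^\infty m_g(x,r)^2\frac{dr}r=\frac1{n-2}\int\frac{|g(y)|^2}{|x-y|^{n-2}}\,dy.
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $\tau\ge0$ with $\vt(\tau)<\infty$, and let $\psi=(-\Delta)^{-1}\tau$ be its Newtonian potential. For $a>0$ and $f\in Y$,
\[
a\int f^2\tau\, e^{-a\psi}\le\int|\nabla f|^2e^{-a\psi}.
\]
In particular, $\int f^2\tau\lesssim\vt(\tau)\int|\nabla f|^2$.
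\end{lemma}
\begin{proof}
By approximation we may assume that $\tau\in L_c^\infty$ and $f\in C_c^\infty$. Testing $-\Delta\psi=\tau$ with $f^2e^{-a\psi}$ gives
\[
\int f^2\tau e^{-a\psi}=\int e^{-a\psi}\big(2f\nabla f\cdot\nabla\psi-af^2|\nabla\psi|^2\big)\le\frac1a\int e^{-a\psi}|\nabla f|^2 .
\]
For the last assertion take $a=1/\vt(\tau)$.
\end{proof}

It follows that $\|V\|_{Y^*}^2\lesssim\|V\|_1\vt(V)$. When the right side is finite, $L_0^{-1}V=G_0V$ and $|G_0V|\lesssim\vt(V)$. The next proof uses Hedberg's splitting of a Riesz potential \cite{He}.

\begin{lemma}\label{lem:exp}
Let $B$ be a ball and $f\in W^{1,2}(2B)$.
\begin{enumerate}
\item[(i)] If $\vt(|\nabla f|^2\one_B)\le\Theta$, then $\fint_Be^{t|f-f_B|}\le Ce^{Ct^2\Theta}$ for all $t>0$.
\item[(ii)] Suppose that $V\ge0$ and
\begin{equation}\label{logcac}
\int\eta^2|\nabla f|^2\lesssim\int\big(|\nabla\eta|^2+V\eta^2\big)
\end{equation}
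for all Lipschitz $\eta$ with compact support in $2B$. Then $\fint_Be^{\ve_0|f-f_B|}\le e^{C(1+\vt(V))}$, where $\ve_0=\ve_0(n,\lambda,\Lambda)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the radius of $B$. For $y\in B$ and $0<\rho\le r$ we have
\begin{equation}\label{hed}
\int_B|\nabla f(z)|^2(\rho+|y-z|)^{2-n}\,dz\le a\log(r/\rho)+\Theta .
\end{equation}
In case (i) this holds with $a=0$. In case (ii) it holds with $a=C$ and $\Theta=C(1+\vt(V))$: take for $\eta$ a cut-off function times $(\rho+|y-z|)^{1-n/2}$.

Let $g=r\Theta^{-1/2}\mathcal M(|\nabla f|\one_B)$, where $\mathcal M$ is the maximal operator, and let $\gamma=\log(2+g)$. By \eqref{hed} with $\rho=r$ we have $\fint_Bg^2\lesssim1$, so $\fint_Be^\gamma\lesssim1$. For a.e. $y\in B$,
\[
|f(y)-f_B|\lesssim\int_B|\nabla f(z)|\,|y-z|^{1-n}dz .
\]
Split this integral at $|y-z|=\rho:=r/(2+g(y))$. The inner part is at most $C\rho\,\mathcal M(|\nabla f|\one_B)(y)\lesssim\Theta^{1/2}$. By the Cauchy--Schwarz inequality and \eqref{hed}, the outer part is at most $C(\gamma(a\gamma+\Theta))^{1/2}$. Hence $t|f-f_B|\le\gamma+Ct^2\Theta$ in case (i), and $|f-f_B|\lesssim\gamma+\Theta$ in case (ii).
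\end{proof}

\subsection{The potential of the drift}
We denote by $h_k=h\one_{\{|h|\le k,\,|x|\le k\}}$ the truncations of $h$. Objects built from $h_k$ carry the index $k$.

\begin{lemma}\label{lem:phi}
There is $\phi\in W^{1,2}_\loc(\R^n)$, unique up to an additive constant, such that
\[
\divv(A^t\nabla\phi-h)=0\quad\text{and}\quad\vt(|\nabla\phi|^2)<\infty .
\]
For every $x$ and for $s=1,2$ it satisfies
\begin{equation}\label{phiest}
\|m_{\nabla\phi}(x,\cdot)\|_{L^s(dr/r)}\lesssim\|m_h(x,\cdot)\|_{L^s(dr/r)} .
\end{equation}
In particular, $\vt(|\nabla\phi|^2)\lesssim\vt$. With suitable additive constants, $\phi_k\to\phi$ in $W^{1,2}_\loc$.
\end{lemma}
\begin{proof}
Compare a local solution $\phi$ with the solution of $L_0^tu=0$ in $B(x,r)$ having the same boundary values. The energy inequality and (F2) give a small $\theta=\theta(n,\lambda,\Lambda)$ such that
\begin{equation}\label{decay}
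m_{\nabla\phi}(x,\theta r)\le\tfrac12m_{\nabla\phi}(x,r)+Cm_h(x,r).
\end{equation}
For $h=0$ this and \eqref{m} give uniqueness. If $h\in L^2$, let $\phi\in Y$ be the Lax--Milgram solution. Take the norm of \eqref{decay} in $L^s((\ve,\infty),dr/r)$, which is finite. Absorbing the first term on the right and letting $\ve\to0$ gives \eqref{phiest}. In general, apply \eqref{phiest} with $s=2$ to $h_k-h_l$. By \eqref{m} and dominated convergence, $\nabla\phi_k$ is a Cauchy sequence in $L^2_\loc$. The limit satisfies \eqref{phiest} by Fatou's lemma.
\end{proof}

We call $\phi$ the \emph{potential of $h$}, and we take $\phi\in Y$ when $h\in L^2$. The functions in \eqref{phibc} are defined in the same way. By Poincar\'e's inequality,
\begin{equation}\label{bmo}
|\phi_B-\phi_{B'}|\lesssim\vt^{1/2}\quad\text{if $B,B'$ lie in a ball whose radius is comparable to both of theirs.}
\end{equation}
Define
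\[
K(x,y)=|x-y|^{2-n}\exp\big(\phi(y)-\phi_{B(y,|x-y|)}\big),\qquad Kf(x)=\int K(x,y)f(y)\,dy.
\]
Fix $z=x-y$ and cover the range of $y$ by balls of radius $|z|$. Lemma \ref{lem:exp}(i) and \eqref{bmo} then show that $K_k$ is bounded in $L^s_\loc(\R^{2n})$ for $s<n/(n-2)$. Likewise $e^{-\phi_k}$ is bounded in $L^s_\loc(\R^n)$ for every $s<\infty$. Therefore
\begin{equation}\label{conv}
K_k\to K\ \text{ in }L^1_\loc(\R^{2n}),\qquad e^{-\phi_k}\to e^{-\phi}\ \text{ in }L^2_\loc(\R^n).
\end{equation}

\subsection{Weak maximum principle}

\begin{lemma}\label{lem:max}
Let $h\in L_c^\infty$.
\begin{enumerate}
\item[(i)] If $u_t:=(u-t)^+\in Y(D)$ and $\langle Pu,u_t\rangle\le0$ for all $t>0$, then $u\le0$ in $D$.
\item[(ii)] If $\mu\ge0$, then $P+\mu:Y(D)\to Y(D)^*$ is invertible.
\item[(iii)] Let $L_i=P+\mu_i$ act on $Y(D_i)$, where $D_1\subset D_2$, $\mu_2\ge0$, and $\mu_1\ge\mu_2$ in $D_1$. Then $0\le L_1^{-1}F\le L_2^{-1}F$ for $0\le F\in Y(D_2)^*$.
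\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the argument of \cite[Theorem 8.1]{GT}. With $E_t=\{\nabla u_t\ne0\}$ we have $\|\nabla u_t\|_2^2\lesssim\|h\|_{L^n(E_t)}\|\nabla u_t\|_2^2$. If $\sup u>0$, then $\one_{E_t}\to0$ a.e. as $t\uparrow\sup u$. So $u_t=0$ for some $t<\sup u$, which is absurd.

The operator $P+\mu$ is a compact perturbation of the coercive operator $L_0+\mu$, and it is injective by (i). This gives (ii).

For (iii), let $u_i=L_i^{-1}F$. Part (i), applied to $-u_i$, gives $u_i\ge0$. For $z=u_1-u_2$ we then have $z_t\in Y(D_1)$ and $\langle Pz,z_t\rangle\le-\mu_2(zz_t)\le0$. Hence $z\le0$.
\end{proof}

\section{Local estimates for the drift operator}

In this section $h$ need not be bounded. Suppose that $u\ge0$ and $Pu\ge f\ge0$. Testing with $\vp/(u+\ve)$ and using Young's inequality, we find that $v=\log(u+\ve)$ satisfies
\begin{equation}\label{log}
L_0v\ge\frac\lambda2|\nabla v|^2-\frac{|h|^2}{2\lambda}+\frac f{u+\ve}.
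\end{equation}
In particular, $v$ satisfies \eqref{logcac} with $V=|h|^2$.

\begin{lemma}\label{lem:growth}
Let $0\le u\in W^{1,2}(2B)$ satisfy $Pu\ge0$. If $|\{u\ge t\}\cap B|\ge\delta|B|$, then $u\ge te^{-C(1+\vt)/\delta}$ in $B$.
\end{lemma}
\begin{proof}
Take $t=1$ and let $\psi=G_0(|h|^2\one_{2B})/(2\lambda)$, so that $0\le\psi\lesssim\vt$. By \eqref{log}, $\log(1+u/\ve)+\psi$ is a non-negative $L_0$-supersolution in $2B$. By (F1) it is at least $C^{-1}\delta\log(1/\ve)$ in $B$. Choose $\log(1/\ve)=C'(1+\vt)/\delta$, with $C'$ so large that this lower bound exceeds $1+\sup\psi$. Then $u\ge\ve$ in $B$.
\end{proof}

\begin{theorem}\label{thm:harnack}
Let $u\in W^{1,2}(2B)$.
\begin{enumerate}
\item[(i)] If $Pu\le0$ and $u$ is bounded above, then $\sup_Bu^+\le H\big(\fint_{2B}(u^+)^s\big)^{1/s}$ for $s>0$, where $H$ also depends on $s$.
\item[(ii)] If $Pu\ge0$ and $u\ge0$, then $\big(\fint_Bu^{\ve_0}\big)^{1/\ve_0}\le H\inf_Bu$.
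\end{enumerate}
Consequently, a locally bounded solution $u\ge0$ of $Pu=0$ in $4B$ satisfies $\sup_Bu\le H\inf_Bu$.
\end{theorem}
\begin{proof}
(i) We use the standard passage from a growth lemma to a supremum bound, as in \cite{KrS}. Let $B=B(0,1)$, $\gamma=n/s$ and $N=\sup_{2B}(2-|x|)^\gamma u^+$. We may assume $N>0$. For a small $\sigma>0$, pick a Lebesgue point $x_0$ with $u(x_0)\ge(1-\sigma)t$, where $\rho=2-|x_0|$ and $t=N\rho^{-\gamma}$.

The function $z=(1-2\sigma)^{-\gamma}t-u$ is a non-negative supersolution in $B(x_0,2\sigma\rho)$, and $z(x_0)\le C_s\sigma t$. If $u\le t/2$ on half of $B(x_0,\sigma\rho)$, then Lemma \ref{lem:growth} gives $z(x_0)\ge t/H$. This is false for $\sigma=(2C_sH)^{-1}$. Hence $\int_{2B}(u^+)^s\gtrsim(\sigma\rho)^n(t/2)^s=2^{-s}\sigma^nN^s$, which proves (i).

(ii) Let $v=\log(u+\ve)$. By Lemma \ref{lem:exp}(ii), $\fint_B(u+\ve)^{\ve_0}\le He^{\ve_0v_B}$, and $u+\ve\ge e^{v_B}/H$ on half of $B$. Lemma \ref{lem:growth} extends the latter inequality to all of $B$. Now let $\ve\to0$.
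\end{proof}

\section{The invariant density of a bounded drift}\label{sec:w}

In this section $h\in L_c^\infty$, and $P^{-1}$ is the inverse of $P$ on $Y=Y(\R^n)$. The constants depend on $h$ only through $\vt$.

\subsection{Green's function in terms of the density}
If $\Psi=G_0\big(V+|h|^2/(4\lambda)\big)$ with $0\le V\in L_c^\infty$, then
\begin{equation}\label{barrier}
P(1-e^{-\Psi})=e^{-\Psi}\Big(V+\frac{|h|^2}{4\lambda}+A\nabla\Psi\cdot\nabla\Psi-h\cdot\nabla\Psi\Big)\ge e^{-\Psi}V .
\end{equation}

\begin{lemma}\label{lem:exit}
If $0\le V\in L_c^\infty$, then $0\le P^{-1}V\le H\vt(V)$. If $B$ has radius $r$, then
\[
r^2/H\le P^{-1}\one_B\le Hr^2\quad\text{on }\overline{2B}.
\]
\end{lemma}
\begin{proof}
Normalize $\vt(V)=1$. Then \eqref{barrier} and Lemma \ref{lem:max} give $P^{-1}V\le e^{\sup\Psi}\le H$. Since $\vt(\one_B)\approx r^2$, only the lower bound for $U=P^{-1}\one_B$ remains.

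Let $E=\{U\le\ve\}\cap B$. By \eqref{log} and the maximum principle,
\[
\log(1+U/\ve)+G_0|h|^2/(2\lambda)\ge G_0\one_E/(2\ve).
\]
If $|E|\ge|B|/2$, evaluating on $E$ gives $r^2/\ve\lesssim1+\vt$. So $U>r^2/(C(1+\vt))$ on half of $B$, for a suitable $C$. Now apply Lemma \ref{lem:growth} to the ball $2B$.
\end{proof}

By Lemma \ref{lem:max}(ii) there is a unique $w$ with $w-1\in Y$ and $P^tw=0$. We call it the \emph{invariant density}. It is continuous and tends to $1$ at infinity.

Let $f\in L_c^\infty$ and $u=P^{-1}f$. The equation for $w$ gives $\int f(w-1)=\langle Pu,w-1\rangle=\int h\cdot\nabla u$. On the other hand, $u=G_0(f+h\cdot\nabla u)$. By (F3),
\begin{equation}\label{flux}
\lim_{|x|\to\infty}\frac{P^{-1}f(x)}{G_0(x,0)}=\int(f+h\cdot\nabla u)=\int fw .
\end{equation}
Hence $w\ge0$, and so $w$ lies between two positive constants. Put
\[
K_w(x,y)=\frac{|x-y|^2\,w(y)}{w\big(B(y,|x-y|)\big)} .
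\]

\begin{proposition}\label{prop:Kw}
Let $0\le f\in L_c^\infty$.
\begin{enumerate}
\item[(i)] For $E\subset B$ we have $w(2B)\le Hw(B)$ and $w(E)\le H(|E|/|B|)^{2/n}w(B)$.
\item[(ii)] $H^{-1}K_wf\le P^{-1}f\le HK_wf$ everywhere.
\item[(iii)] If $u_D\in Y(D)$ solves $Pu_D=f$ in $D$, then for $x\in D$,
\[
u_D(x)\ge H^{-1}\int_{\{y\in D:\ 2|x-y|<\dist(y,\partial D)\}}K_w(x,y)f(y)\,dy .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The maximum principle outside $B$ and \eqref{flux} give the following rule, for $f_1,f_2\ge0$ supported in $\overline B$:
\begin{equation}\label{rule}
P^{-1}f_1\le P^{-1}f_2\ \text{ on }\partial B\quad\Longrightarrow\quad\int f_1w\le\int f_2w .
\end{equation}
Part (i) follows from \eqref{rule}, Lemma \ref{lem:exit}, and the inequality $\vt(\one_E)\lesssim|E|^{2/n}$.

Fix $x\ne y$, and let $r=|x-y|$ and $B=B(y,r)$. Suppose for the moment that $f\not\equiv0$ is supported in $\frac12B$, and let $u=P^{-1}f$. By Harnack's inequality along $\partial B$ and Lemma \ref{lem:exit}, the functions $u$ and $u(x)r^{-2}P^{-1}\one_B$ agree on $\partial B$ within a factor $H$. So \eqref{rule} gives
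\begin{equation}\label{local}
H^{-1}u(x)\le\frac{r^2}{w(B)}\int fw\le Hu(x).
\end{equation}
For fixed $x$, the positive functional $f\mapsto P^{-1}f(x)$ has a locally integrable density, by Lemma \ref{lem:exit}. Applying \eqref{local} at the Lebesgue points $y$ of this density proves (ii).

For (iii) it suffices, in the same way, to prove $u_D(x)\ge u(x)/H$ when $\overline{2B}\subset D$. Let $M=\max_{\partial B}u$ and $g=r^{-2}G_0\one_B$. There are $c_1>0$ and $N\ge2$, depending only on $n,\lambda,\Lambda$, such that $g\ge c_1$ on $\overline B$ and $g\le c_1/2$ outside $NB$. Put
\[
\psi=G_0|h|^2/(4\lambda),\qquad a=2(1+\sup\psi),\qquad Z=1-e^{-\psi-ag/c_1}.
\]
By \eqref{barrier}, $PZ\ge0$. Also $Z\ge1-e^{-a}$ on $\overline B$, and $Z\le1-e^{1-a}$ outside $NB$. The maximum principle gives
\[
\frac uM\le\frac{1-e^{1-a}}{1-e^{-a}}\le1-e^{-a}\quad\text{on }\partial(NB).
\]
The function $M-u$ is a non-negative solution outside $\overline B$. By Harnack's inequality, $u\le M-M/H$ on $\partial(2B)$. Since $u_D\ge0$, we get $u-u_D\le M-M/H$ in $2B$. Thus $\max_{\partial B}u_D\ge M/H$, and Harnack's inequality along $\partial B$ completes the proof.
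\end{proof}

\subsection{Comparison of the density with the potential}
Let $v=\log w$ and $\zeta=v-\phi$. Both are continuous, belong to $Y\cap L^\infty$, and tend to zero at infinity. Testing $P^tw=0$ with $\vp/w$ gives
\[
\int(A^t\nabla v-h)\cdot\nabla\vp=\int Q\vp,\qquad Q:=(A^t\nabla v-h)\cdot\nabla v\ge\frac\lambda2|\nabla v|^2-\frac{|h|^2}{2\lambda}.
\]
Taking $\vp=\eta^2$, we see that $v$ satisfies \eqref{logcac} with $V=|h|^2$. Moreover $L_0^t\zeta=Q$, so (F3) yields
\begin{equation}\label{zeta}
\zeta\ge-C\vt,\qquad \sup\zeta\lesssim\vt(|\nabla v|^2)+\vt,\qquad \vt(|\nabla v|^2)\lesssim\sup\zeta+\vt .
\end{equation}

\begin{lemma}\label{lem:3d}
If $n=3$, then $\vt(|\nabla v|^2)\lesssim\vt$.
\end{lemma}
\begin{proof}
Since $\nabla v\in L^2$, the proof of Lemma \ref{lem:phi} shows that it is enough to prove \eqref{decay} for $v$. Take $x=0$ and $r=1$, and write $B_t=B(0,t)$. Let $m=m_h(0,1)$ and $\beta=\|\nabla v\|_{L^2(B_{1/2})}$. By \eqref{logcac}, $\beta\lesssim1+m$. This settles the case $m\ge1$, so we assume $m\le1$. Then $\beta\lesssim1$.

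By Fubini's theorem there is $s\in(\frac14,\frac12)$ such that, with $S=\partial B_s$, we have $v|_S\in W^{1,2}(S)$ and
\[
\int_S|\nabla v|^2\lesssim\beta^2,\qquad \int_{B_s}(s-|z|)^{-1/2}|h(z)|^2\,dz\lesssim m^2 .
\]
Multiply $w$ by a constant so that $\fint_Sv=0$. Since $S$ is two-dimensional, Trudinger's inequality \cite{Tr} gives $\|w\|_{L^4(S)}\lesssim1$. Hence $\|\nabla w\|_{L^{4/3}(S)}\lesssim\beta$ and $1\le\fint_Sw\lesssim1$.

Let $w_0$ solve $L_0^tw_0=0$ in $B_s$ with boundary values $w$. The embedding $W^{1,4/3}(S)\subset H^{1/2}(S)$ gives $\|\nabla w_0\|_{L^2(B_s)}\lesssim\beta$. So $\|w_0\|_{L^6(B_s)}\lesssim1$, and (F1) gives $w_0(z)\lesssim(s-|z|)^{-1/2}$. Also, for $\frac18<t<s$,
\[
\fint_{\partial B_t}w_0\ge1-C\beta(s-t)^{1/2}.
\]
Taking $s-t$ equal to a small constant and using Harnack's inequality, we get $w_0\gtrsim1$ on $B_{1/8}$.

Now $\xi=\log(w/w_0)\in Y(B_s)\cap L^\infty$. Test the equation for $w$ with $1-e^{-\xi}$. As $\int A^t\nabla w_0\cdot\nabla\xi=0$, we obtain $\int w_0(A^t\nabla\xi-h)\cdot\nabla\xi=0$. Therefore
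\[
\int_{B_{1/8}}|\nabla\xi|^2\lesssim\int_{B_s}w_0|\nabla\xi|^2\lesssim\int_{B_s}w_0|h|^2\lesssim m^2 .
\]
Since $\nabla v=\nabla\xi+\nabla w_0/w_0$, (F2) gives $m_{\nabla v}(0,\theta)\lesssim\theta^{-1/2}m+\theta^\alpha\beta$ for $\theta\le\frac18$. For small $\theta$ this is \eqref{decay}.
\end{proof}

\begin{proposition}\label{prop:w}
We have
\[
-C\vt\le\log w-\phi\le\log\Gamma,\qquad \vt(|\nabla\log w|^2)\le\log\Gamma,\qquad H^{-1}K\le K_w\le\Gamma K .
\]
\end{proposition}
\begin{proof}
For $n=3$ the first two assertions follow from \eqref{zeta} and Lemma \ref{lem:3d}. For $n\ge4$, by \eqref{zeta}, it suffices to prove that $\zeta\le H$.

The fields $j=A^t\nabla\phi-h$ and $J=A^t\nabla w-hw=w(A^t\nabla\zeta+j)$ are divergence free and belong to $L^2$. Moreover,
\[
A^t\nabla(w\zeta)-hw\zeta=(1+\zeta)J-wj .
\]
Taking the divergence, and using $\nabla w=w(\nabla\zeta+\nabla\phi)$, we get
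\begin{equation}\label{key}
P^t(w\zeta)=-J\cdot\nabla\zeta+j\cdot\nabla w=w\big(j\cdot\nabla\phi-A\nabla\zeta\cdot\nabla\zeta\big),
\end{equation}
when tested against $Y\cap L^\infty$. The right side is at most $wV$, where $V=|j||\nabla\phi|$. By Lemma \ref{lem:phi}, $\vt(V)\lesssim\vt$.

The doubling of $w$ gives $w(x)K_w(x,y)\le Hw(y)K_w(y,x)$. Proposition \ref{prop:Kw}(ii) and Lemma \ref{lem:exit}, applied to truncations of $V$, give $K_wV\le H$. Testing \eqref{key} with $P^{-1}f$, where $0\le f\in L_c^\infty$, we obtain
\[
\int fw\zeta\le H\iint w(x)V(x)K_w(x,y)f(y)\,dy\,dx\le H\int fw\,K_wV\le H\int fw .
\]
Hence $\zeta\le H$.

To compare the kernels, let $B=B(y,|x-y|)$. We claim that
\[
e^{v_B}\le w_B\le He^{v_B}.
\]
The first inequality is Jensen's. By Lemma \ref{lem:exp}(ii) and Proposition \ref{prop:Kw}(i), the set $\{v>v_B+C(1+\vt)\}\cap B$ carries at most half of $w(B)$ if $C$ is large. This gives the second inequality. Thus $K_w/K$ lies between $H^{-1}e^{\zeta(y)-\zeta_B}$ and $Ce^{\zeta(y)-\zeta_B}$, and the upper bound for $K_w$ follows.

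For the lower bound, note that $\zeta+\psi$ is an $L_0^t$-supersolution, where $\psi=(L_0^t)^{-1}|h|^2/(2\lambda)$. Apply (F1) to $\zeta_B-\zeta-\psi$, and then use Poincar\'e's inequality, \eqref{logcac} for $v$, and Lemma \ref{lem:phi}. This gives
\[
\zeta_B-\zeta(y)\lesssim\vt+\fint_B|\zeta-\zeta_B|\lesssim1+\vt.\qedhere
\]
\end{proof}

\section{Dirichlet problem in Sobolev space}

\begin{lemma}\label{lem:L2}
If $h\in L_c^\infty$, then $\big\||h|\,K(|h|f)\big\|_2\le H\|f\|_2$.
\end{lemma}
\begin{proof}
Let $\tau=|h|^2+|\nabla\phi|^2$, so that $\vt(\tau)\lesssim\vt$. We first show that for every ball $B$, of radius $r$ say,
\begin{equation}\label{weighted}
\int_Be^{2(\phi-\phi_B)}\tau\le H\,\tau(2B).
\end{equation}
Let $F=e^{\phi-\phi_{2B}}$, and let $\eta$ be a standard cut-off function for $B$ in $2B$. Apply Lemma \ref{lem:hardy} to $\eta(F-1)$ with $a=8$. Since $|\nabla F|^2\le2((F-1)^2+1)\tau$, we can absorb one term and get
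\[
4\int\eta^2(F-1)^2\tau e^{-8\psi}\le2\int|\nabla\eta|^2(F-1)^2+4\int\eta^2\tau .
\]
By the inequalities of H\"older and Sobolev--Poincar\'e, and by Lemma \ref{lem:exp}(i),
\[
r^{-2}\int_{2B}(F-1)^2\le r^{-2}\|\phi-\phi_{2B}\|_{L^{2^*}(2B)}^2\big\|e^{|\phi-\phi_{2B}|}\big\|_{L^n(2B)}^2\le H\int_{2B}|\nabla\phi|^2 .
\]
As $\psi\lesssim\vt$, these two estimates and \eqref{bmo} prove \eqref{weighted}.

Now write $B=B(z,r)$. Considering only $|x-y|<r<2|x-y|$ and using \eqref{bmo}, we see that
\[
K(x,y)\le H\int_0^\infty\!\!\int\one_B(x)\one_B(y)\,e^{\phi(y)-\phi_B}\,r^{1-2n}\,dz\,dr .
\]
For $f,g\ge0$, the Cauchy--Schwarz inequality, \eqref{weighted} and \eqref{m} give
\begin{align*}
\int g|h|\,K(|h|f)&\le H\int_0^\infty\!\!\int\tau(2B)\Big(\int_B(f^2+g^2)\Big)r^{1-2n}\,dz\,dr\\
&\le H\int(f^2+g^2)(y)\int_0^\infty\tau(B(y,3r))\,r^{1-n}\,dr\,dy\le H\int(f^2+g^2).\qedhere
\end{align*}
\end{proof}

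\begin{theorem}\label{thm:dir}
Assume \eqref{bd} and $\vt<\infty$. Then $L$ and $L^t$ are isomorphisms from $Y(\Omega)$ onto $Y(\Omega)^*$, and their inverses have norm at most $\Gamma$. If $L_k=P_k+\mu$, then $L_k^{-1}F\to L^{-1}F$ in $Y(\Omega)$ for every $F\in Y(\Omega)^*$. In particular, Lemma \ref{lem:max}(iii) holds for every $h$ with $\vt<\infty$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:max} and Propositions \ref{prop:Kw} and \ref{prop:w} give
\begin{equation}\label{dom}
0\le L_k^{-1}f\le P_k^{-1}f\le\Gamma K_kf\qquad\text{for }0\le f\in L_c^\infty .
\end{equation}
By truncation this extends to $0\le f\in L^2$ with bounded support.

Let $u=L_k^{-1}F$ and $u_0=(L_0+\mu)^{-1}F$. Then $\|\nabla u_0\|_2\lesssim\|F\|$ and $u-u_0=L_k^{-1}(h_k\cdot\nabla u_0)$. By \eqref{dom} and Lemmas \ref{lem:L2} and \ref{lem:hardy}, $\|h_ku\|_2\le\Gamma\|F\|$. Testing the equation with $u$ gives $\lambda\|\nabla u\|_2\le\|F\|+\|h_ku\|_2$. Thus $\|L_k^{-1}\|\le\Gamma$, and the transposes satisfy the same bound.

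For $u\in Y(\Omega)$, Lemma \ref{lem:hardy} and dominated convergence give
\[
\|(L-L_k)u\|\lesssim\vt^{1/2}\|\one_{\{h\ne h_k\}}\nabla u\|_2\to0,\qquad \|(L^t-L_k^t)u\|\le\|(h-h_k)u\|_2\to0 .
\]
So $L$ and $L^t$ are both bounded below by $1/\Gamma$, and hence are invertible. Finally,
\[
L_k^{-1}F-L^{-1}F=L_k^{-1}(L-L_k)L^{-1}F\to0.\qedhere
\]
\end{proof}

Every operator satisfying \eqref{cd} is the transpose of one satisfying \eqref{bd}. The next result therefore shows what becomes of \cite[Theorem 4.4]{M}, for homogeneous equations, when the Carleson--Dini condition is dropped.

\begin{theorem}\label{thm:local}
Assume \eqref{bd} and $\vt<\infty$. Let $4B\subset\Omega$ and $0\le u\in W^{1,2}(4B)$.
\begin{enumerate}
\item[(i)] If $Lu\le0$, then $\sup_Bu\le H\fint_{2B}u$.
\item[(ii)] If $L^tu\le0$, then $\sup_Bue^{-\phi}\le C_\vt\fint_{2B}ue^{-\phi}$, where $C_\vt$ depends only on $n,\lambda,\Lambda,\vt$.
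\end{enumerate}
If $\mu=0$ and $u$ is a solution, the averages may be replaced by infima over $B$.
\end{theorem}
\begin{proof}
(ii) Since $\mu\ge0$, we have $P^tu\le0$. Define $u_k$ by $P_k^tu_k=P^tu$ and $u_k-u\in Y(4B)$. By Theorem \ref{thm:dir} and its proof, $u_k\to u$ in $W^{1,2}(4B)$. Each $u_k$ is locally bounded above. If $P^tu=0$, then $u_k$ is continuous, and it is non-negative by the weak maximum principle for $P_k^t$ \cite[Theorem 5.1(ii)]{M}.

Put $z=u_k/w_k$. Since $A^t\nabla w_k-h_kw_k$ is divergence free,
\[
\langle P_k^tu_k,\vp/w_k\rangle=\langle L_0^tz-\tilde h\cdot\nabla z,\vp\rangle,\qquad \tilde h=(A+A^t)\nabla\log w_k-h_k .
\]
By Proposition \ref{prop:w}, $\vt(|\tilde h|^2)\le C_\vt$, and $w_k$ is comparable to a constant multiple of $e^{\phi_k}$. Apply Theorem \ref{thm:harnack} to $z$ and let $k\to\infty$, using \eqref{conv}.

(i) Use the same approximation for $P$, and apply Theorem \ref{thm:harnack} directly to $u_k$.
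\end{proof}

\section{Green's functions in unbounded domains}

By \emph{Green's function} of $L$ we mean a non-negative $G\in L^1_\loc(\Omega\times\Omega)$ such that $L^{-1}f=\int G(\cdot,y)f(y)\,dy$ for all $f\in L_c^\infty$. It is unique up to a null set, and $G(y,x)$ is then Green's function of $L^t$. We use the convention $\dist(\cdot,\emptyset)=\infty$.

\subsection{Pointwise bounds}

\begin{theorem}\label{thm:green}
Let $\Omega\subset\R^n$ be open, $n\ge3$. Assume \eqref{ell}, \eqref{fb}, \eqref{bd} and $\vt=\vt(|b+c|^2)<\infty$. Let $\phi$ be the potential of $b+c$. Then Green's function exists, and for a.e. $(x,y)\in\Omega\times\Omega$,
\[
G(x,y)\le\Gamma\,|x-y|^{2-n}\exp\big(\phi(y)-\phi_{B(y,|x-y|)}\big).
\]
If $\divv b+d=0$, then for a.e. $(x,y)$ with $2|x-y|<\dist(y,\partial\Omega)$,
\[
G(x,y)\ge H^{-1}|x-y|^{2-n}\exp\big(\phi(y)-\phi_{B(y,|x-y|)}\big).
\]
Under \eqref{cd}, these conclusions hold for $L^t$.
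\end{theorem}
\begin{proof}
Let $0\le f,g\in L_c^\infty$. By \eqref{dom}, \eqref{conv} and Theorem \ref{thm:dir},
\[
0\le\int gL^{-1}f\le\Gamma\int gKf .
\]
So the finitely additive set function $E\times E'\mapsto\int_EL^{-1}\one_{E'}$ is dominated by the measure $\Gamma K\,dx\,dy$. It therefore extends to a measure with a density $G$, and $0\le G\le\Gamma K$. If $\mu=0$, pass to the limit in the same way in Proposition \ref{prop:Kw}(iii), using $K_w\ge K/H$.
\end{proof}

We now allow $\mu\ne0$ in the lower bound. For the rest of this subsection let $\Theta=\vt(|b|^2+|c|^2+|d|)$, and let all constants depend on $\Theta$ as well. The plan is to remove $\mu$ by conjugating with a positive solution.

\begin{lemma}\label{lem:p}
Let $\Omega=\R^n$ and $b,c,d,\mu\in L_c^\infty$, with $\mu\ge0$. There is a solution $p$ of $Lp=0$, lying between positive constants, such that $\ell=\log p\in Y$ satisfies
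\[
|\ell-\phi_b|\le C,\qquad \vt(|\nabla\ell|^2)\le C .
\]
\end{lemma}
\begin{proof}
Put $p=1-L^{-1}\mu$. By Lemma \ref{lem:max}, $0\le p\le1$. Also $p$ is continuous and tends to $1$ at infinity, so $\inf p>0$. We have $L_0\ell=Q-\mu$, where $Q=(A\nabla\ell+h)\cdot\nabla\ell$. Testing with $\eta^2$ and using $\mu=-\divv b-d$, we see that $\ell$ satisfies \eqref{logcac} with $V=|b|^2+|c|^2+|d|$. Thus
\begin{equation}\label{pexp}
\fint_Be^{\ve_0|\ell-\ell_B|}\le C\qquad\text{for every ball }B.
\end{equation}

\emph{Step 1. If $Lu=0$ and $0\le u\le1$ in $2B$, then $u\le Cp\,e^{-\ell_{2B}}$ in $B$.}

We use De Giorgi's iteration. Let $\bar p=pe^{-\ell_{2B}}$. For $i\ge0$ and a large $M$, put
\[
u_i=\big(u-M(1-2^{-i})\bar p\big)^+,\qquad B_i=(1+2^{-i})B,\qquad S_i=\sup_{B_i}u_i .
\]
Each $u_i$ is a $P$-subsolution, because $\mu\ge0$. On $\{u_{i+1}>0\}\cap B_i$ we have $\bar p<2^{i+1}S_i/M$. By \eqref{pexp}, this set has measure at most $C(2^iS_i/M)^{\ve_0}|B|$. Theorem \ref{thm:harnack}(i), applied on small balls, gives
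\[
S_{i+1}\le C2^{i(n+\ve_0)}M^{-\ve_0}S_i^{1+\ve_0}.
\]
Since $S_0\le1$, it follows that $S_i\to0$ when $M$ is a large enough constant. Hence $u\le M\bar p$ in $B$.

\emph{Step 2. If $0\le V\in L^1$, then $L^{-1}(pV)\le C\vt(V)\,p$.}

By truncation we may assume that $V\in L_c^\infty$. Fix $x$. For $i\in\mathbb Z$ let $V_i=V\one_{\{2^i\le|y-x|<2^{i+1}\}}$ and $B=B(x,2^{i-3})$. As $Pp\le0$, Theorem \ref{thm:harnack}(i) and \eqref{pexp} give $\sup_{16B}p\le Ce^{\ell_{2B}}$. By Lemma \ref{lem:max}(iii) and Harnack's inequality,
\[
\sup_{2B}L^{-1}(pV_i)\le Ce^{\ell_{2B}}\sup_{2B}P^{-1}V_i\le Ce^{\ell_{2B}}P^{-1}V_i(x).
\]
Step 1 now gives $L^{-1}(pV_i)(x)\le Cp(x)P^{-1}V_i(x)$. Sum over $i$ and use Lemma \ref{lem:exit}.

\emph{Step 3.} The function $\zeta=\ell-\phi_b\in Y\cap L^\infty$ solves $L_0\zeta=Q+d$. As in \eqref{zeta}, we get $\zeta\ge-C$ and $\vt(|\nabla\ell|^2)\le C(1+\sup\zeta)<\infty$. By Lemma \ref{lem:hardy}, multiplication by $p$ is therefore an isomorphism of every $Y(D)$. Using $Lp=0$ we find
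\begin{equation}\label{conj}
L(pz)=p\,P'z,\qquad P'=L_0-h'\cdot\nabla,\qquad h'=h+(A+A^t)\nabla\ell .
\end{equation}
For $z=\zeta$ this becomes the analogue of \eqref{key}:
\[
L(p\zeta)=p\big(d+(A\nabla\phi_b+h)\cdot\nabla\phi_b-A\nabla\zeta\cdot\nabla\zeta\big)\le pV .
\]
Here $V=|d|+\Lambda|\nabla\phi_b|^2+|h||\nabla\phi_b|\in L^1$, and $\vt(V)\le C$ by Lemma \ref{lem:phi}. Lemma \ref{lem:max}(iii) and Step 2 give $\zeta\le C$.
\end{proof}

\begin{theorem}\label{thm:full}
Let $\Omega\subset\R^n$ be open, $n\ge3$. Assume \eqref{ell}, either \eqref{bd} or \eqref{cd}, and $\Theta=\vt(|b|^2+|c|^2+|d|)<\infty$. Then for a.e. $(x,y)\in\Omega\times\Omega$ with $4|x-y|<\dist(\{x,y\},\partial\Omega)$,
\[
G(x,y)\approx|x-y|^{2-n}\exp\big(\phi_b(x)+\phi_c(y)-(\phi_b+\phi_c)_{B(y,|x-y|)}\big).
\]
The implicit constants depend only on $n,\lambda,\Lambda$ and $\Theta$.
\end{theorem}
\begin{proof}
Transposition exchanges $\phi_b$ and $\phi_c$. In view of \eqref{bmo}, we may therefore assume \eqref{bd}.

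\emph{Step 1. Bounded coefficients.} Let the coefficients be as in Lemma \ref{lem:p}, and let $D$ be open. By \eqref{conj}, Green's functions of $L$ and $P'$ in $D$ are related by
\[
G_D(x,y)=p(x)G_D'(x,y)/p(y).
\]
Since $\vt(|h'|^2)\le C$, Theorem \ref{thm:green} applies to $P'$.

To find the potential of $h'$, let $\xi\in Y$ solve $\divv(A^t\nabla\xi)=\divv(A\nabla\ell+b)$. Then $L_0^t\xi=Q+d$, so $|\xi|\le C$. Substituting into the equation shows that the potential of $h'$ is $\ell+\phi_c+\xi$. As $|\ell-\phi_b|\le C$, we obtain the asserted upper bound for $G_D$ a.e. in $D\times D$. We obtain the lower bound where $2|x-y|<\dist(y,\partial D)$.

\emph{Step 2. Localization.} Let $(x_0,y_0)$ be as in the statement, and let $B=B(y_0,|x_0-y_0|)$. Choose a standard cut-off function $\eta$ that equals $1$ on $3B$ and is supported in $4B$. Put
\[
\hat b=\eta b,\qquad \hat c=h-\hat b,\qquad \hat d=\eta d-b\cdot\nabla\eta .
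\]
These coefficients define the operator $\hat L=P+\eta\mu$ on $\R^n$, and $\vt(|\hat b|^2+|\hat c|^2+|\hat d|)\le C$. By the comparison in Theorem \ref{thm:dir},
\[
\hat G_{3B}\le G\le\hat G_{\R^n}.
\]
The differences $\phi_b-\phi_{\hat b}$ and $\phi_c-\phi_{\hat c}$ solve homogeneous equations in $3B$. By (F1), Poincar\'e's inequality and Lemma \ref{lem:phi}, their oscillation on $2B$ is at most $C$. So it suffices to prove the conclusion of Step 1 for $\hat L$, with $D=3B$ and $D=\R^n$. The theorem then holds near $(x_0,y_0)$, and a countable covering finishes the proof.

\emph{Step 3. Approximation.} Let $b_k,d_k$ be mollifications of $\hat b,\hat d$, and let $c_k=h_k-b_k$. The resulting operators $\hat L_k$ satisfy the hypotheses of Lemma \ref{lem:p}, with uniformly bounded norms $\Theta$. We have $b_k\to\hat b$ in $L^2$ and $d_k\to\hat d$ in $L^1$. Together with Lemma \ref{lem:hardy}, this gives $\hat L_ku\to\hat Lu$ in $Y(D)^*$, first for $u\in C_c^\infty(D)$ and then for all $u\in Y(D)$. By Theorem \ref{thm:dir} the inverses are uniformly bounded, so they converge strongly too.

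The potentials of $b_k$ and $c_k$ converge in $W^{1,2}_\loc$, by Lemma \ref{lem:phi} and the energy inequality. As in \eqref{conv}, the kernels in the statement converge in $L^1_\loc$. Hence the bounds of Step 1 pass to the limit.
\end{proof}

\subsection{The classical bounds}

\begin{corollary}\label{cor:iff}
Let $\Omega=\R^n$ in Theorem \ref{thm:full}.
\begin{enumerate}
\item[(i)] The function $G(x,y)|x-y|^{n-2}$ is bounded if and only if
\[
\sup_B\,\sup_{x\in B}\big(\phi_b(x)-(\phi_b)_B\big)<\infty\quad\text{and}\quad\sup_B\,\sup_{x\in B}\big(\phi_c(x)-(\phi_c)_B\big)<\infty .
\]
\item[(ii)] It lies between two positive constants if and only if $\phi_b,\phi_c\in L^\infty(\R^n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $B,B'$ be balls of radius $r$ whose centers are $3r$ apart. For a.e. $(x,y)\in B\times B'$, Theorem \ref{thm:full} and \eqref{bmo} give
\[
\log\big(G(x,y)|x-y|^{n-2}\big)=\phi_b(x)-(\phi_b)_B+\phi_c(y)-(\phi_c)_{B'}+O(1).
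\]
This proves sufficiency. Averaging in $y$, or in $x$, proves necessity.
\end{proof}

\begin{corollary}\label{cor:nash}
Let $\Omega\subset\R^n$ be open. Assume \eqref{ell}, \eqref{fb}, either \eqref{bd} or \eqref{cd}, and $\N(b+c)<\infty$. Then $G(x,y)\le C|x-y|^{2-n}$ a.e., where $C$ depends only on $n,\lambda,\Lambda$ and $\N(b+c)$. If the negativity condition holds with equality, then also $G(x,y)\ge C^{-1}|x-y|^{2-n}$ for a.e. $(x,y)$ with $2|x-y|<\dist(\{x,y\},\partial\Omega)$.
\end{corollary}
\begin{proof}
We may assume \eqref{bd}. We have $m_h(x,r)\lesssim m_h(x,\rho)$ for $r\le\rho\le2r$. Hence $m_h\lesssim\N(h)$, and $\vt\lesssim\N(h)^2$ by \eqref{m}. By \eqref{phiest} with $s=1$, for a.e. $y$ and every $r$,
\begin{equation}\label{phibdd}
|\phi(y)-\phi_{B(y,r)}|\lesssim\int_{B(y,r)}\frac{|\nabla\phi(z)|}{|y-z|^{n-1}}\,dz\lesssim\int_0^{2r}m_{\nabla\phi}(y,\rho)\frac{d\rho}\rho\lesssim\N(h).
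\end{equation}
Now apply Theorem \ref{thm:green}.
\end{proof}

\begin{remark}\label{rem:classes}
We have $m_{\one_E}(x,r)^2\lesssim\min(r^2,r^{2-n}|E|)$, so $\N(\one_E)\lesssim|E|^{1/n}$. Since $\N$ is a norm, the layer cake formula gives $\N(h)\lesssim\|h\|_{L^{n,1}}$. This recovers the pointwise bound of \cite{S1}.

Next let $|h|^2\in\mathcal K'$, and let $\vt(r)=\sup_x\int_{B(x,r)}|h(y)|^2|x-y|^{2-n}dy$. Suppose that the Carleson--Dini condition of \cite{M} holds for small $r$, that is,
\[
I(r):=\int_0^r\vt(t)\,\frac{dt}t\le C_0\vt(r).
\]
Then $I\le C_0rI'$, so $\vt(r)\lesssim I(2r)=O(r^{1/C_0})$ as $r\to0$. As $m_h(x,r)\le\min(\vt(r)^{1/2},r^{1-n/2}\|h\|_2)$, we get $\N(h)<\infty$.
\end{remark}

\subsection{Optimality}
In the examples we take $\Omega=\R^n$, $A=I$, $b=0$, $d=0$ and $c=h\in L_c^\infty$. Since $\phi$ vanishes at infinity, \eqref{flux} shows that
\begin{equation}\label{test}
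G\le aK\ \Longrightarrow\ we^{-\phi}\lesssim a,\qquad\qquad G\ge aK\ \Longrightarrow\ we^{-\phi}\gtrsim a .
\end{equation}
In both examples we prescribe a positive function $w$ and a divergence free field $J$, and we define $h=(\nabla w-J)/w$. After division by its limit at infinity, $w$ is then the invariant density of $h$.

\begin{example}\label{ex:sphere}
Let $n\ge3$, $T\ge1$, $0<\ve\le1$ and $\sigma=\pm1$. Write $t=\log(1/|x|)$ and $\omega=x/|x|$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$, and put $a(t)=\ve\chi(t/T)$. Define
\[
\rho(t)=\sigma(n-1)\int_{-\infty}^ta(s)\fint_{S^{n-1}}\omega_1\sinh(a(s)\omega_1)\,d\omega\,ds,\qquad w=e^{\rho(t)+a(t)\omega_1},
\]
and let $J=\sigma\big((\divv X)e_1-\partial_1X\big)$, where $X=e^{\rho(t)}a(t)\omega$. Then $\divv J=0$ and $J\cdot\omega=\sigma(n-1)e^\rho a\,\omega_1/|x|$.

The drift $h$ is smooth, and $|h|\lesssim\ve|x|^{-1}\one_{\{e^{-T}<|x|<1\}}$. Hence
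\[
\vt\lesssim\ve^2T,\qquad \|h\|_{L^{n,q}}\lesssim_q\ve T^{1/q}.
\]
Moreover,
\[
|x|\,h\cdot\omega=-\rho'-a'\omega_1-\sigma(n-1)a\,\omega_1e^{-a\omega_1},
\]
which has mean zero on every sphere centered at the origin, by the choice of $\rho$. Since $\Delta\phi=\divv h$, the spherical means of $\phi$ are constant, and so $\phi(0)=0$. On the other hand, $\sigma\log w(0)\approx\int a^2\approx\ve^2T$.

Take $\ve=1$. By \eqref{test}, both constants in Theorem \ref{thm:green} must in general grow at least exponentially in $\vt$. Now take $\ve=\delta T^{-1/q}$, with $q>2$ and $\delta$ small, and let $T\to\infty$. Then $\ve^2T\to\infty$. So neither bound of Theorem \ref{thm:green} holds with a constant depending only on $\|h\|_{L^{n,q}}$, even when this norm is small. By contrast, $\vt\lesssim\|h\|_{L^{n,2}}^2$ by H\"older's inequality in Lorentz spaces.
\end{example}

\begin{example}\label{ex:horn}
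Let $n\ge4$ and $T\ge2$. We construct $h\in L_c^\infty$ such that
\begin{equation}\label{horn}
\vt+\N(h)\lesssim T,\qquad w(0)e^{-\phi(0)}\ge\exp\big(e^{T/2}-CT\big).
\end{equation}
By \eqref{test}, the double exponential in Theorem \ref{thm:green} is then necessary. Since $|\phi|\lesssim T$, the constant in Corollary \ref{cor:nash} also grows at least doubly exponentially in $\N(h)$. The drift will carry mass from scale $1$ to scale $\ve=\exp(-e^{T/2})$ through a thin horn.

\emph{The horn.} Write $x=(x',s)\in\R^{n-1}\times\R$. For $s>0$ put
\[
\delta(s)=\min\{1,\max\{e^{-T},2\ve/s,2s\}\},\qquad S=s\delta,\qquad R=s\delta^2 .
\]
Then $|s\delta'|\le\delta$, and $\delta=1$ outside $(2\ve,\frac12)$. Let $\mathcal O=\{\ve<s<1,\ |x'|<S(s)\}$. Define
\[
Z=\big(S/\max(|x'|,R)\big)^{2(n-2)}\ \text{ in }\mathcal O,\qquad Z=1\ \text{ elsewhere}.
\]
This function is Lipschitz, $Z\ge1$, and $|\nabla\log Z|\lesssim\one_{\mathcal O}/\max(|x'|,R)$.

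\emph{The flux.} Fix a smooth probability density $\beta$ supported in the unit ball of $\R^{n-1}$. The field
\[
X=R^{1-n}\beta(x'/R)\,(R'x'/R,\,1)
\]
is divergence free in $\{s>0\}$, and $|X|\lesssim R^{1-n}$. Let $\chi(s)$ be the continuous function that vanishes outside $(\ve,1)$, equals $1$ on $[2\ve,\frac12]$, and is linear on the two remaining intervals. Then
\[
\divv(\chi X)=\chi'(s)\,s^{1-n}\beta(x'/s)=f_1-f_2,
\]
where $f_1,f_2$ are probability densities with $f_1\lesssim\ve^{-n}\one_{B(0,3\ve)}$ and $f_2\lesssim\one_{B(0,2)}$. Put
\[
W=1+\sup G_0f_2+G_0(f_1-f_2),\qquad w=WZ,\qquad J=\nabla W+\chi X .
\]
Then $\divv J=0$ and $W\gtrsim(\ve+|x|)^{2-n}$. In $\mathcal O$ we have $|\nabla W|\lesssim W/s$. The drift is
\[
h=\nabla\log Z+\Big(1-\frac1Z\Big)\frac{\nabla W}W-\frac{\chi X}{WZ}.
\]
On the support of $\chi X$ we have $Z=(s/R)^{n-2}$, so $WZ\gtrsim R^{2-n}$ there. Therefore
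\[
|h|\lesssim\one_{\mathcal O}/\max(|x'|,R(s)).
\]

\emph{The norms.} Since $n\ge4$, the function $|x'|^{-2}$ is locally integrable, and hence $m_h\lesssim1$. For $r\le|y|/2$ we have $|h|\lesssim e^{2T}/|y|$ on $B(y,r)$. Thus
\[
\int_0^{|y|/2}m_h(y,r)\frac{dr}r\lesssim\int_0^{|y|/2}\min\Big(1,\frac{e^{2T}r}{|y|}\Big)\frac{dr}r\lesssim T .
\]
For $r>|y|/2$ we have $m_h(y,r)\lesssim m_h(0,3r)$. For $\ve\le r\le1$,
\[
m_h(0,r)^2\lesssim r^{2-n}\int_\ve^rS(s)^{n-3}ds\le r^{2-n}\int_0^rs^{n-3}\delta(s)\,ds\lesssim e^{-T}+\frac\ve r+r .
\]
Also $m_h(0,r)=0$ for $r\le\ve$, and $m_h(0,r)^2\lesssim r^{2-n}$ for $r\ge1$. Hence
\[
\int_0^\infty m_h(0,r)\frac{dr}r\lesssim1+e^{-T/2}\log(1/\ve)\lesssim1 .
\]
We conclude that $\N(h)\lesssim T$. Since $m_h\lesssim1$, \eqref{m} gives $\vt\lesssim T$. Letting $r\to\infty$ in \eqref{phibdd} gives $|\phi|\lesssim T$. Finally, $w(0)\gtrsim\ve^{2-n}$, while $w$ tends to a constant comparable to $1$ at infinity. This proves \eqref{horn}.
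\end{example}

\begin{thebibliography}{LSW}

\bibitem[Ba]{Ba} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. 22 (1984), 153--173.

\bibitem[BS]{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem[FS]{FS} E. B. Fabes and D. W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984), 997--1016.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GW]{GW} M. Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982), 303--342.

\bibitem[Ha]{Ha} T. Hara, \emph{Weak-type estimates and potential estimates for elliptic equations with drift terms}, Potential Anal. 44 (2016), 189--214.

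\bibitem[He]{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem[HK]{HK} S. Hofmann and S. Kim, \emph{The Green function estimates for strongly elliptic systems of second order}, Manuscripta Math. 124 (2007), 139--172.

\bibitem[IR]{IR} A. Ifra and L. Riahi, \emph{Estimates of Green functions and harmonic measures for elliptic operators with singular drift terms}, Publ. Mat. 49 (2005), 159--177.

\bibitem[KSa]{KSa} S. Kim and G. Sakellaris, \emph{Green's function for second order elliptic equations with singular lower order coefficients}, Comm. Partial Differential Equations 44 (2019), 228--270.

\bibitem[KiS]{KiS} D. Kinzebulatov and Yu. A. Sem\"enov, \emph{Kolmogorov operator with the vector field in Nash class}, arXiv:2012.02843.

\bibitem[KrS]{KrS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

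\bibitem[Ku]{Ku} K. Kurata, \emph{Continuity and Harnack's inequality for solutions of elliptic partial differential equations of second order}, Indiana Univ. Math. J. 43 (1994), 411--440.

\bibitem[Lee]{Lee} H. Lee, \emph{Well-posedness of linear elliptic equations with $L^d$-drifts under divergence-type conditions}, arXiv:2604.03601.

\bibitem[LSW]{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.

\bibitem[MP]{MP} S. Mayboroda and A. Pacati, \emph{Elliptic theory and dimension drop for operators with divergence-free form-bounded drifts in one-sided chord-arc domains}, arXiv:2610.19983.

\bibitem[MM]{MM} V. Maz'ya and R. McOwen, \emph{The fundamental solution of an elliptic equation with singular drift}, arXiv:2209.00058.

\bibitem[Mo]{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

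\bibitem[M]{M} M. Mourgoglou, \emph{Regularity theory and Green's function for elliptic equations with lower order terms in unbounded domains}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem[S1]{S1} G. Sakellaris, \emph{On scale-invariant bounds for the Green's function for second-order elliptic equations with lower-order coefficients and applications}, Anal. PDE 14 (2021), 251--299.

\bibitem[S2]{S2} G. Sakellaris, \emph{Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces}, J. Math. Pures Appl. 156 (2021), 179--214.

\bibitem[Tr]{Tr} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\end{thebibliography}

\end{document}
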